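# Quantum dot shell structure and the Coulomb blockade beyond the self-consistent field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the shell structure found in self-consistent calculations of lateral quantum dots is present in the exact many-electron spectrum of a large, weakly coupled parabolic dot, and we determine where it disappears. Let $\lambda$ be the ratio of the oscillator length to the effective Bohr radius. A shell gap in the mean-field levels equals the exact addition energy to within $\lambda N^{1/4}\hbar\omega$ times a power of $\ln N$. As $N\to\infty$, the closed-shell Coulomb valley has width $\hbar\omega\max(1-W,0)$, and we obtain $W$ in closed form. Without a gate, the valley closes at $\lambda=21.98\,N^{-3/4}$. A gate at a distance of $d$ oscillator lengths, small compared with the dot radius, moves this threshold to $0.7115\,d^{-2}N^{-1/4}$. We also derive the limiting charging staircase, capacitance and activation energy.

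## I. INTRODUCTION

Coulomb blockade spectroscopy measures differences between the ground state energies of an interacting system at neighboring electron numbers $N$. The constant interaction model [1] represents them by a capacitance and a fixed set of levels. Stopa [2] replaced these parameters with a density functional calculation for a gated dot with $N\approx50$–$100$. He found that screening leaves a nearly parabolic potential whose levels group into shells. Closing a shell suppresses the capacitance and should raise the activation energy between conductance peaks. He also cautioned that the computed levels are not many-body energies and contain self-interaction errors.

Shells are observed in small vertical dots [3,4]. Quantum Monte Carlo and coupled cluster calculations treat them for up to several tens of electrons [5]. At large $N$, shell splitting has been studied in mean-field theory, where Heiselberg and Mottelson noted that a contact interaction leaves two-dimensional shells unsplit [6]. Rigorous work gives the Thomas-Fermi energy of large dots [7], correlation energies of homogeneous gases [8], and the stability of gaps for lattice fermions with weak local interactions [9]. To our knowledge, none of this work decides whether the exact addition spectrum of a large dot has shell gaps.

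In this paper we prove that it does, up to a sharp threshold. The width of the closed-shell Coulomb valley tends to $(1-W)_+$, where $x_+=\max(x,0)$ and

$$
W=\begin{cases}0.04550\,\lambda N^{3/4}&\text{without a gate},\\[2pt] 1.405\,\lambda d^2N^{1/4}&\text{with a gate at }(\ln N)^c\le d\ll R.\end{cases}\tag{1}
$$

Here $R$ is the dot radius and $c$ is an absolute constant. We also treat $d$ comparable to $R$.

The obstacle is the correlation energy. Its natural scale, $\lambda^2N$, can exceed the gap by nearly $N^{1/2}$, so it must be shown to cancel between neighboring $N$. We complete a square with cubic fermion operators, following Refs. [10,11], and use a coupled cluster trial state [12]. The new step is to control every remainder by an excitation energy in which the energy of each quasiparticle is capped at the total *number* of quasiparticles. The one-electron levels are found by Weinstein's averaging method [13].

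The results are asymptotic and require $R$ to be below the effective Bohr radius $a_B^*$ by a power of $\ln N$. They therefore do not certify the more strongly coupled device of Ref. [2]. We use the effective mass Hamiltonian with a planar gate, and we do not treat peak heights or their statistics.

Energies are in units of $\hbar\omega$ and lengths in units of $l_0=(\hbar/m^*\omega)^{1/2}$, where $\omega$ is the frequency of the screened parabola. Thus $\lambda=l_0/a_B^*$.

Section II derives the one-electron estimates, the many-body bounds and the orbit averaging. Section III assembles them into two theorems and evaluates these for a parabolic dot. Section IV concludes.

## II. CALCULATIONS

### A. Self-consistent electronic structure

#### 1. Model

With a gate at distance $1\le d\le\infty$, the interaction is $\lambda v$, where

$$v(x)=r^{-1}-(r^2+4d^2)^{-1/2},\qquad r=|x|.$$

Shell $s=1,2,\dots$ of $\hat h_0=(-\nabla^2+r^2)/2$ has energy $s$ and contains $2s$ states, including spin. For a large integer $K$, put

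$$N_K=K(K+1),\qquad R=\sqrt{2K},\qquad \rho_0=\frac{(R^2-r^2)_+}{2\pi},\qquad\gamma=\lambda\sqrt K .$$

Let $E(N)$ be the exact ground state energy of

$$H=\sum_j(\hat h-\lambda v*\rho_0)_j+\lambda\sum_{i<j}v(x_i-x_j).\tag{2}$$

Thus $\hat h$ is the bare one-electron Hamiltonian plus the potential of the Thomas-Fermi density $\rho_0$. Its levels are $e_1\le e_2\le\cdots$. We assume

$$\hat h=\hat h_0+u_1+u_2,\qquad 0\le u_1(x)\le K^{-1/2}(r^2/2-K)_+,\qquad\|u_2\|\le M=(\ln K)^b,\tag{3}$$

with $b$ fixed. The self-adjoint operator $u_2$ is otherwise arbitrary and may include donor disorder. The gate voltage shifts the chemical potential $\mu$. In Secs. II.A and II.B we assume

$$|\mu-K|\le M,\qquad M^{-1}\le\eta\le1,\qquad e_n\le\mu-\eta,\qquad e_{n+1}\ge\mu+\eta .\tag{4}$$

We write $X\lesssim Y$ for $X\le C(\ln K)^CY$, with $C$ depending only on $b$, and $\tilde O$ for the corresponding order symbol. We take $\gamma$ smaller than a sufficiently high power of $1/\ln K$.

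Two reductions are convenient. First, $\hat h-\lambda v*\rho_0-\mu\ge\hat h_0-4K$, and the $j$th oscillator level is at least $\sqrt{j/2}$. Hence $E(N)-\mu N\ge2KN$ for $N\ge200K^2$. The determinant constructed below has $\langle H-\mu N\rangle\le K^3$, so only $N\le200K^2$ needs further study.

Second, replace $1/r$ in $v$ by $(r^2+a^2)^{-1/2}$, with $a=K^{-12}$. The difference is at most $a^{1/2}r^{-3/2}$, and $r^{-3/2}\le C(1-\nabla^2)$ as a quadratic form. Thus $H$ changes by at most $C\lambda K^{-4}\sum_j\hat h_{0,j}$, and its lowest eigenvalues change by $O(\lambda/K)$. This is within our final error. From now on, in Secs. II.A and II.B,

$$0\le v\le\min(a^{-1},r^{-1}),\qquad0\le\hat v(q)\le2\pi/q .$$

#### 2. Densities

Let $\hat h'$ be any operator of the form (3) with $\|u_2\|\lesssim1$. Put $U=r^2/2-K$ and $w=(U+\sqrt{U^2+K})/2$. Then $w\ge U_+$, $wU=w^2-K/4$ and $\nabla^2w\le C\sqrt K$. For normalized $\varphi$, integration by parts gives

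$$\operatorname{Re}\langle w\varphi,(\hat h_0-K)\varphi\rangle\ge\|w\varphi\|^2-CK.$$

Since $wu_1\ge0$, it follows that

$$\|w\varphi\|\le\|(\hat h_0-K)\varphi\|+C\sqrt K,\qquad \|w\varphi\|\lesssim\sqrt K+(e-K)_+\quad\text{if }\hat h'\varphi=e\varphi .\tag{5}$$

By the Hellmann-Feynman formula, the levels of $\hat h'$ near $K$ are within $\tilde O(1)$ of the corresponding oscillator levels.

Suppose now that $\hat h'$ has no level within $\eta/2$ of $\mu$. Call its orbitals $\varphi_i$ and the distances of their energies from $\mu$ $\varepsilon_i$. Indices $p$ and $h$ label empty and occupied orbitals, with projectors $Q$ and $P$. The occupied density is $\rho$. Spin sums are implicit.

The first bound in (5) implies $(\hat h_0-K)^2+L^2\lesssim(\hat h'-\mu)^2+L^2$ for $L\ge1$. Inversion reverses operator inequalities, so

$$\varrho_L\equiv\sum_i\frac{L^2|\varphi_i|^2}{\varepsilon_i^2+L^2}\lesssim\sum_s\frac{L^2\sigma_s}{(s-K)^2+L^2},$$

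where $\sigma_s$ is the density of oscillator shell $s$. Mehler's formula reads

$$\sum_s\sigma_s\,t^{s-1}=\frac{2}{\pi(1-t^2)}\exp\Big(-r^2\frac{1-t}{1+t}\Big).$$

The exponential has modulus at most one for $|t|<1$. Cauchy's formula on $|t|=1-1/(2s)$ therefore gives $\sigma_s\le C\ln(s+1)$. Together with $\int\sigma_s=2s$ and the min-max principle, this yields, for $1\le L\le K^3$,

$$\|\varrho_L\|_\infty\lesssim L,\qquad\|\varrho_L\|_2\lesssim L\sqrt{K+L},\qquad\#\{i:\varepsilon_i\le L\}\lesssim L(K+L).\tag{6}$$

Define $\nu=\sum_{\varepsilon_i\le K^3}|\varphi_i|^2/\varepsilon_i$. Summing (6) over $L=1,2,4,\dots$ gives $\nu\lesssim1$ and $\int\nu\lesssim K^3$. Also $\rho\lesssim K\nu$, because $\varepsilon_h\lesssim K$. Splitting convolutions at $r=K^2$, and using $\int_{r<K^2}v^2\le C\ln K$, we obtain

$$v^2*\nu\lesssim1,\qquad v^2*\rho\lesssim K,\qquad\sum_h\varepsilon_h^{-1}\lesssim K .\tag{7}$$

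#### 3. Particle-hole pairs

We next show that multiplication by a function $f$ obeys the Hilbert-Schmidt bound

$$\|QfP\|_{\rm HS}^2\lesssim\sqrt K\,\|f\|_{1/2}^2,\qquad\|f\|^2_{1/2}=\int|q|\,|\hat f(q)|^2d^2q .\tag{8}$$

Sort the pairs into blocks $L\le\varepsilon_p+\varepsilon_h<2L$, with $L=1,2,4,\ldots\le K$. The first and last blocks also take all smaller and all larger energies. There are $O(\ln K)$ blocks, and in each of them $\varepsilon_h\lesssim L$ and $\varepsilon_p+\varepsilon_h\gtrsim L+\varepsilon_p$. If $P_L$ projects on the holes of a block, then $\|fP_L\|_{\rm HS}^2\lesssim\int\varrho_L|f|^2$.

Split $f=f_<+f_>$ at $|q|=L/\sqrt K$. The part $f_>$ contributes $\lesssim L\|f_>\|_2^2\lesssim\sqrt K\|f\|_{1/2}^2$.

For $f_<$, use $(\varepsilon_p+\varepsilon_h)\langle p|f_<|h\rangle=\langle p|[\hat h',f_<]|h\rangle$. Its contribution is then $\lesssim\|G[\hat h',f_<]P_L\|^2_{\rm HS}$, where $G=(L+|\hat h'-\mu|)^{-1}$. The commutator is

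$$[\hat h',f_<]\varphi=-\nabla\cdot(\varphi\nabla f_<)+\tfrac12(\nabla^2f_<)\varphi+[u_2,f_<]\varphi .$$

We have $\|G\|\le1/L$, $\|G\nabla\|\lesssim\sqrt K/L$ and $\|Gf_<\|_{\rm HS}^2\le L^{-2}\int\varrho_L|f_<|^2$. The three terms therefore contribute, up to logarithms, at most

$$\frac KL\|\nabla f_<\|_2^2,\qquad\frac1L\|\nabla^2f_<\|_2^2,\qquad\frac{\sqrt K}{L}\|f_<\|_4^2 .$$

Each is $\lesssim\sqrt K\|f\|_{1/2}^2$. For the last one we use the planar Sobolev inequality $\|f\|_4\le C\|f\|_{1/2}$. This proves (8).

By duality, a transition density $\tau=\sum\alpha_{ph}\bar\varphi_p\varphi_h$ satisfies $\int|\hat\tau|^2/|q|\lesssim\sqrt K\sum|\alpha_{ph}|^2$. Hence

$$\lambda\iint\bar\tau(x)\,v(x-y)\,\tau(y)\lesssim\gamma\sum|\alpha_{ph}|^2 .\tag{9}$$

#### 4. Hartree-Fock solution

We first compare $\rho_0$ with the density $\rho_K$ of $K$ filled oscillator shells. Their Fourier transforms are

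$$\hat\rho_0=2R^2J_2(qR)/q^2,\qquad\hat\rho_K=2e^{-q^2/4}L^{(2)}_{K-1}(q^2/2).$$

Put $\Lambda=4K+2$, $y=q^2/(2\Lambda)$ and $\xi=\frac12(\sqrt{y-y^2}+\arcsin\sqrt y)$. The Bessel expansion of the Laguerre polynomials [14] states that, uniformly for $y\le1/4$,

$$\hat\rho_K=\frac{\xi^{1/2}}{2y^{5/4}(1-y)^{1/4}}\Big[J_2(\Lambda\xi)+O(\Lambda^{-1})\min\{(\Lambda\xi)^2,(\Lambda\xi)^{-1/2}\}\Big].$$

Since $\Lambda\xi=qR+O((q+q^3)/R)$, for $q\le R$ we get

$$|\hat\rho_K-\hat\rho_0|\le CK^2(1+qR)^{-5/2}\min\{1,\;K^{-1}+(q+q^3)/R\}.$$

Splitting at $q=K^{1/6}$ shows that the integral of this bound is $O(\sqrt K)$. The range $q>R$ contributes $O(1)$, by the Schwarz inequality and the Laguerre normalization $\int\hat\rho_K^2q^5dq=16N_K$. Thus

$$\|v*(\rho_K-\rho_0)\|_\infty\le\int_0^\infty|\hat\rho_K-\hat\rho_0|\,dq\le C\sqrt K .\tag{10}$$

Let $X_P$ have kernel $v(x-y)P(x,y)$. Then $\|X_P\|\lesssim\sqrt K$. For $|x-y|<K$ this follows from the Schur test and $\int|P(x,y)|^2dy\lesssim K$. The remainder has Hilbert-Schmidt norm at most $\sqrt n/K$.

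Now take two operators $\hat h',\hat h''$ as in Sec. II.A.2, with occupied projectors $P,P''$. Then

$$P-P''=PQ''-QP'',\qquad PQ''=\sum_h|\varphi_h\rangle\langle\chi_h|,\qquad\chi_h=Q''\varphi_h .$$

The eigenvalue equation gives $\|\chi_h\|\le\beta/\varepsilon_h$, where $\beta$ is the largest value of $\|(\hat h''-\hat h')\varphi\|$ over the occupied orbitals of either operator. Apply the Schwarz inequality with weights $\varepsilon_h$. Both the direct potential of $PQ''$ and the Hilbert-Schmidt norm of its exchange operator are then at most

$$\|v^2*\nu\|_\infty^{1/2}\Big(\sum_h\varepsilon_h\|\chi_h\|^2\Big)^{1/2}\lesssim\sqrt K\,\beta .\tag{11}$$

The same bound holds for $QP''$.

On the ball of self-adjoint operators $\|\Phi\|\le\eta/2$, consider the map

$$\Phi\mapsto\lambda v*(\rho-\rho_0)-\lambda X_P,$$

where $P$ and $\rho$ belong to $\hat h+\Phi$. By (11), its Lipschitz constant is $\tilde O(\gamma)$. To bound its values, take $\hat h''=\hat h_0+\mu-K-\frac12$. This operator has density $\rho_K$, and $\beta\lesssim1$ by (5). Equations (10) and (11) then show that the values are $\tilde O(\gamma)$.

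The map is therefore a contraction of the ball. Its fixed point gives a Hartree-Fock operator

$$\hat h'=\hat h+\Phi,\qquad\|\Phi\|\lesssim\gamma,\tag{12}$$

with exactly $n$ levels below $\mu$. We use its orbitals in what follows.

### B. Free energy at zero temperature

#### 1. Excitation Hamiltonian

Let $\Omega$ be the Hartree-Fock determinant, and let $c_i$ annihilate a particle or a hole. Define

$$\psi_+=\sum_p\varphi_pc_p,\qquad\psi_-=\sum_h\bar\varphi_hc_h,\qquad B=\psi_-\psi_+,\qquad\mathcal N=\sum_ic_i^\dagger c_i,\qquad H_0=\sum_i\varepsilon_ic_i^\dagger c_i .$$

With $E_{\rm HF}=\langle\Omega|H-\mu N|\Omega\rangle$, Wick's theorem gives

$$H-\mu N=E_{\rm HF}+H_0+A+A^\dagger+V_1+V_2+V_3 .\tag{13}$$

Here, with $v=v(x-y)$,

$$A^\dagger=\frac\lambda2\iint vB^\dagger(x)B^\dagger(y),\qquad V_2=\lambda\iint vB^\dagger(x)B(y),$$

$$V_1=\lambda\iint v\Big\{\sum_\pm\pm\big[\psi_\pm^\dagger(x)B(y)\psi_\pm(x)+\text{h.c.}\big]-\psi_+^\dagger(x)\psi_-^\dagger(y)\psi_-(y)\psi_+(x)\Big\}.$$

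The term $V_3$ is the particle-particle plus hole-hole repulsion. Since $\hat v\ge0$ and $v\ge0$, both $V_2$ and $V_3$ are nonnegative.

Write $A^\dagger=\frac1{4!}\sum A_{ijkl}c_i^\dagger c_j^\dagger c_k^\dagger c_l^\dagger$. Up to a numerical factor, $A_{ijkl}$ is the antisymmetrization of

$$\lambda\iint\bar\varphi_p(x)\varphi_h(x)\,v(x-y)\,\bar\varphi_{p'}(y)\varphi_{h'}(y).$$

Regard this array as a matrix from one, two or three of its indices to the others. Its operator norm is always $\tilde O(\gamma)$:

* **One index against three.** Contract the single index with a unit vector, giving a normalized function $f$. Sum over its partner and over the particle at the other vertex by Bessel's inequality. The squared norm is at most $\lambda^2\int|f|^2\,v^2*\rho\lesssim\gamma^2$.
* **$(ph)$ against $(p'h')$.** This is (9).
* **The other two pairings.** The bilinear form is $\lambda\iint fvf'$, with normalized functions $f(x,y)$ and $f'(x,y)$. One of them lies in the hole space in one variable. It suffices to use $\|v(\cdot-y)P\|^2\le(v^2*\rho)(y)\lesssim K$.

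Define $t_{ijkl}=A_{ijkl}/(\varepsilon_i+\varepsilon_j+\varepsilon_k+\varepsilon_l)$. Write the inverse denominator as $\int_0^\infty d\tau\,e^{-\tau(\varepsilon_i+\varepsilon_j+\varepsilon_k+\varepsilon_l)}$. Since $\varepsilon^{1/2}e^{-\tau\varepsilon}\le\tau^{-1/2}$ and $\varepsilon\ge\eta/2$, we get

$$\|\varepsilon_i^{1/2}t_{ijkl}\|\lesssim\gamma\quad\text{for every division of the indices.}\tag{14}$$

We also need three sums:

$$\sum|t_{ijkl}|^2\lesssim\gamma^2,\qquad\sum_{ijkl:\ \varepsilon_k\le K^3}\frac{\varepsilon_i}{\varepsilon_k}|t_{ijkl}|^2\lesssim\gamma^2,\qquad -E_2\equiv\frac16\sum\varepsilon_i|t_{ijkl}|^2\lesssim\gamma^2K .\tag{15}$$

For the second sum, cancel $\varepsilon_i$ against one denominator. Bound the other denominator below by $\varepsilon_h$, where $h$ is the hole at the vertex opposite $k$. Bessel's inequality for the two remaining indices leaves at most $C\lambda^2\sum_h\varepsilon_h^{-1}\int|\varphi_h|^2\,v^2*\nu$, and (7) applies. For the first sum, keep the two hole energies in the denominators. For the third, keep one, which leaves $C\lambda^2\int\rho\,v^2*\nu$. The quantity $E_2$ is the second-order correlation energy.

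Set

$$T_i=\frac1{3!}\sum_{jkl}t_{ijkl}c_j^\dagger c_k^\dagger c_l^\dagger,\qquad Y_{ij}=\frac12\sum_{kl}\bar t_{ijkl}c_lc_k,$$

and write $|X|^2=X^\dagger X$. Antisymmetry gives $\sum_i\varepsilon_ic_i^\dagger T_i=A^\dagger$, so

$$H_0+A+A^\dagger=\sum_i\varepsilon_i|c_i+T_i|^2-\sum_i\varepsilon_i|T_i|^2 .\tag{16}$$

Normal ordering gives

$$|T_i|^2=\frac16\sum_{jkl}|t_{ijkl}|^2-\frac12\sum_{jk}\Big|\sum_l\bar t_{ijkl}c_l\Big|^2+\sum_j|Y_{ij}|^2-|T_i^\dagger|^2 .\tag{17}$$

#### 2. Lower bound

Introduce the capped excitation energy

$$D=\sum_i\min(\varepsilon_i,\mathcal N)\,c_i^\dagger c_i,$$

and let $H_-$ be the hole part of $H_0$. In a sector $\mathcal N=m$, with $1\le m\le N+n\lesssim K^2$,

$$H_-\lesssim(1+K/m)D,\qquad m(1+m/K)\lesssim D\le m^2 .\tag{18}$$

The first bound follows from $\varepsilon_h\lesssim K$. For $m\lesssim K$, the lower bound on $D$ follows from $\varepsilon_i\gtrsim1$. For larger $m$, (6) provides an $L\le\min(K,m)$, with $L\gtrsim m/K$, below which there are at most $m/2$ modes. Half of the quasiparticles then contribute at least $L$ each.

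*The term $V_1$.* Let $J$ be either $(v*B)(x)$ or $(v*\psi_-^\dagger\psi_-)(x)$. Each has the form $\sum_hb_hc_h$, where $b_h$ is a single fermion operator of norm at most $\|v(\cdot-x)\varphi_h\|$. By (7) and the Schwarz inequality, $\|J\Psi\|\lesssim\|H_-^{1/2}\Psi\|$.

For states with $m$ and $m'$ quasiparticles, where $m'=m$ or $m-2$, it follows that

$$|\langle\Psi_{m'},V_1\Psi_m\rangle|\lesssim\lambda\sum_\pm\int dx\,\|\psi_\pm\Psi_{m'}\|\,\|H_-^{1/2}\psi_\pm\Psi_m\|\lesssim\lambda\sqrt{mm'}\,\|\Psi_{m'}\|\,\|H_-^{1/2}\Psi_m\| .$$

This vanishes if $m'=0$. Otherwise (18) bounds it, up to logarithms, by

$$\lambda\Big(\frac{m+K}{1+m'/K}\Big)^{1/2}\|D^{1/2}\Psi_{m'}\|\,\|D^{1/2}\Psi_m\| .$$

The prefactor is $O(\gamma)$. Summing over sectors gives

$$\pm V_1\lesssim\gamma D .\tag{19}$$

*The terms $Y_{ij}$.* In the sector $\mathcal N=m$, call a mode hard if $\varepsilon_k>m$ and soft otherwise. Let $Y'_{ij}$ contain the terms with both $k$ and $l$ hard, and let $Y''_{ij}$ contain the rest. By (14),

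$$\sum_{ij}\varepsilon_i|Y'_{ij}|^2\lesssim\gamma^2\mathcal N_{\rm hard}^2\le\gamma^2m\,\mathcal N_{\rm hard}\le\gamma^2D .$$

In $Y''_{ij}$, move a soft operator to the right. Then

$$\|Y''_{ij}\Psi\|\le\sum_{k\ \rm soft}\Big(\sum_l|t_{ijkl}|^2\Big)^{1/2}\|c_k\Psi\|\le\Big(\sum_{k\ {\rm soft},\,l}\frac{|t_{ijkl}|^2}{\varepsilon_k}\Big)^{1/2}\|D^{1/2}\Psi\| .$$

With (15), we conclude that

$$\sum_{ij}\varepsilon_i|Y_{ij}|^2\lesssim\gamma^2D .\tag{20}$$

Dropping the two negative terms in (17) now gives $\sum_i\varepsilon_i|T_i|^2\le-E_2+\tilde O(\gamma^2)D$.

*The squares.* Put $w_i=\min(\varepsilon_i,\mathcal N+1)$. Since $w_i\le\varepsilon_i$ and $\sum_ic_i^\dagger w_ic_i=D$,

$$\sum_i\varepsilon_i|c_i+T_i|^2\ge\sum_i|w_i^{1/2}(c_i+T_i)|^2\ge(1-\gamma)D-\gamma^{-1}\sum_i\min(\varepsilon_i,\mathcal N+4)|T_i|^2 .$$

Insert (17) in the last sum. Use the weight $\mathcal N+4$ on its constant term and the weight $\varepsilon_i$ on its $Y$ term. By (15), (18) and (20), the sum is $\lesssim\gamma^2(D+1)$. The cap is essential here: without it, the constant would be the whole of $|E_2|$.

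Combining these bounds with $V_2,V_3\ge0$, we obtain

$$H-\mu N\ge E_{\rm HF}+E_2+D-\tilde O(\gamma)(D+1).\tag{21}$$

#### 3. Upper bound

Take the $n$-electron state

$$\Psi=\exp\Big(-\frac1{4!}\sum t_{ijkl}c_i^\dagger c_j^\dagger c_k^\dagger c_l^\dagger\Big)\Omega .$$

The series terminates because there are finitely many hole modes. The anticommutation relations give

$$(c_i+T_i)\Psi=0,\qquad(c_i+T_i)c_k^\dagger\Psi=\delta_{ik}\Psi .\tag{22}$$

The estimate used for $Y''$, taken without weights, gives $\sum|Y_{ij}|^2\le\mathcal N\sum|t_{ijkl}|^2$. Hence (15), (17) and (22) imply

$$m\|\Psi_m\|^2=\sum_i\|T_i\Psi_{m-4}\|^2\lesssim\gamma^2m\|\Psi_{m-4}\|^2 .$$

The sector weights thus decrease geometrically. In particular, $\|\Psi\|^2=1+\tilde O(\gamma^2)$ and $\langle\mathcal N^4\rangle\lesssim\gamma^2$.

By (14), the three nonconstant terms of (17) satisfy

$$\pm\Big(\sum_i\varepsilon_i|T_i|^2+E_2\Big)\lesssim\gamma^2\mathcal N^3 .\tag{23}$$

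Equations (19) and (9) give $V_1,V_2\lesssim\gamma\mathcal N^2$. The planar hydrogen bound $1/r\le-\nabla^2/(2Z)+2Z$, with $Z=\sqrt K$, gives $V_3\lesssim\gamma\mathcal N(\mathcal N+H_0/K)$. Finally, (15), (22) and (23) give

$$\langle\Psi,(\mathcal N+1)H_0\Psi\rangle=\sum_i\varepsilon_i\langle\Psi,(\mathcal N+5)|T_i|^2\Psi\rangle\lesssim\gamma^2K .$$

All remainders in (13) and (16) therefore contribute at most $\tilde O(\gamma)$ in the state $\Psi$. The same holds in $c_k^\dagger\Psi$ when $\varepsilon_k\lesssim1$, and $\|c_k^\dagger\Psi\|^2=1+\tilde O(\gamma^2)$. By (22), the normalized expectations obey

$$\langle H-\mu N\rangle_\Psi\le E_{\rm HF}+E_2+\tilde O(\gamma),\qquad\langle H-\mu N\rangle_{c_k^\dagger\Psi}\le E_{\rm HF}+E_2+\varepsilon_k+\tilde O(\gamma).\tag{24}$$

### C. Orbit averaging

We now locate the levels of $\hat h$, without assuming a gap. Suppose that $u_2$ is a function with Lipschitz constant at most $\theta$, and that $u_1\le\theta K^{-1/2}(r^2/2-K)_+$. For a phase space point $z=(x,\dot x)$, put

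$$\bar u(z)=\frac1{2\pi}\int_0^{2\pi}u_2(x(t))\,dt,\qquad x(t)=x\cos t+\dot x\sin t .$$

Let $K\to\infty$, with $\theta$ vanishing faster than a sufficiently high power of $1/\ln K$. Assume that $\bar u(R\zeta)\to F(\zeta)$ uniformly on the unit sphere in $\mathbb R^4$.

By (5) and the Hellmann-Feynman formula, removing $u_1$ shifts the levels near $K$ by $\tilde O(\theta)$.

Let $\mathcal U$ be the coherent state isometry into $L^2(\mathbb R^4)$, and write $\operatorname{Op}f=\mathcal U^\dagger f\,\mathcal U$. The kernel of $\Pi=\mathcal U\mathcal U^\dagger$ has modulus $(2\pi)^{-2}e^{-|z-z'|^2/4}$. The Schur test applied to $[f,\Pi]$ gives

$$\|(1-\Pi)f\,\mathcal U\|\le C\operatorname{Lip}f,\qquad\|[\operatorname{Op}f,\operatorname{Op}f']\|\le C\operatorname{Lip}f\,\operatorname{Lip}f' .\tag{25}$$

The second bound follows from $\operatorname{Op}(ff')-\operatorname{Op}f\operatorname{Op}f'=\mathcal U^\dagger f(1-\Pi)f'\mathcal U$.

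The operator $\operatorname{Op}u_2$ is a Gaussian smoothing of $u_2$ and differs from it by $O(\theta)$. Coherent states follow the oscillator flow exactly. Hence

$$S=\operatorname{Op}\Big[\frac1{2\pi}\int_0^{2\pi}t\,u_2(x(t))\,dt\Big]$$

satisfies $i[\hat h_0,S]=\operatorname{Op}u_2-\operatorname{Op}\bar u$. By (25),

$$e^{iS}(\hat h_0+\operatorname{Op}u_2)e^{-iS}=\hat h_0+\operatorname{Op}\bar u+O(\theta^2),$$

and $\operatorname{Op}\bar u$ commutes with $\hat h_0$.

For $\varphi$ in shell $s$, the function $\mathcal U\varphi$ is a homogeneous polynomial of degree $s-1$ times $e^{-|z|^2/4}$. Its weight is concentrated at $|z|=\sqrt{2s}+O(1)$, and the sum of these weights over the shell is spherically symmetric. Also, (25) gives $e^{i\tau\operatorname{Op}\bar u}=\operatorname{Op}e^{i\tau\bar u}+O(|\tau|\theta)$. Taking expectations and traces within a shell, we obtain, uniformly for $|s-K|\le3M$:

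$$\begin{gathered}\text{the levels of shell }s\text{ lie within }o(1)\text{ of }s+[\min F,\max F],\\ \text{and their shifts are asymptotically distributed as }F(\zeta),\ \zeta\text{ uniform.}\end{gathered}\tag{26}$$

More distant shells stay away from $K$, because $|\bar u|\le M$.

## III. RESULTS

### A. Addition spectrum

**Theorem 1.** *For every $b$ there is a $b'$ such that the following holds for large $K$. Assume (3), (4) and $\delta\equiv\gamma(\ln K)^{b'}\le\eta/4$. Then, for all $N$,*

$$E(N)-\mu N\ge E(n)-\mu n+(\eta-\delta)|N-n|,\tag{27}$$

*and*

$$E(n+1)-E(n)\le e_{n+1}+\delta,\qquad E(n)-E(n-1)\ge e_n-\delta .\tag{28}$$

*The $n$-electron ground state is nondegenerate, with excitation gap at least $2\eta-\delta$.*

*Proof.* By (12), $D\ge(\eta-\tilde O(\gamma))\mathcal N$, and always $\mathcal N\ge|N-n|$. Equations (21) and (24) therefore give $E(n)-\mu n=E_{\rm HF}+E_2+\tilde O(\gamma)$, and (27) follows. Taking $k$ in (24) to be the lowest empty or the highest occupied orbital gives (28). On $n$-electron states orthogonal to $\Omega$ we have $\mathcal N\ge2$, so (21) and the min-max principle give the last claim. ∎

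For a gap of width between $2/M$ and $2$, place $\mu$ at its center and let $\eta$ be half its width. Then (27) supplies the reverse inequalities to (28), and

$$\big|E(n+1)-2E(n)+E(n-1)-(e_{n+1}-e_n)\big|\le2\delta .\tag{29}$$

Let $N(\mu)$ be any minimizer of $E(N)-\mu N$. A Coulomb valley is an interval of $\mu$ on which $N(\mu)$ is constant. Denote the width of the valley at $N_K$ by $\Delta_K$.

**Theorem 2.** *Assume the conditions of Sec. II.C and $\delta\to0$, and put $W=\max F-\min F$. Then*

$$\frac{N(K+t)-N_K}{2K}\longrightarrow\big\langle\lfloor t-F\rfloor\big\rangle\tag{30}$$

*at every continuity point of the right side, where the average is over the unit sphere. Moreover,*

$$\Delta_K\longrightarrow(1-W)_+ .\tag{31}$$

*For $W<1$, the second difference of $E$ at $N_K$ has the same limit. For $W\ge1$, the width of every valley in a bounded range of $t$ tends to zero.*

*Proof.* Fix a small $\eta$, and let $J$ be the number of levels of $\hat h$ within $\eta$ of $\mu=K+t$. Raise these levels to $\mu+\eta$. This preserves (3), with $b$ increased by one, and raises $H$ by at most $2\eta J$. Theorem 1 for the modified Hamiltonian then gives

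$$(\eta-\delta)\,|N(\mu)-n|\le2\eta J,$$

where $n$ counts the levels at or below $\mu-\eta$. Let $K\to\infty$ and then $\eta\to0$. At a continuity point $J/K\to0$ by (26), and counting levels gives (30).

If $W<1$, (26) gives a gap of limiting width $1-W$ with exactly $N_K$ levels below it. Equations (27) and (29) then prove (31).

If $W\ge1$, the ranges of the continuous functions $j+F$, with $j$ an integer, cover the real line. The limit in (30) is then strictly increasing, so no valley retains a positive width. ∎

### B. Electrostatics

We apply Theorem 2 to a dot whose *external* potential is exactly parabolic. Below, $y=r^2/R^2\le1$ and $P_\alpha$ denotes the Legendre function.

*Distant gate or no gate.* Take the external potential $r^2/2$, and keep $g_0=\lambda R^3$ and $d/R\in(0,\infty]$ fixed. Then $u_1=0$, and $u_2=\lambda v*\rho_0$ is bounded. The hypotheses hold with $\theta=O(1/R)$ and $\gamma=O(1/K)$. Fourier inversion gives

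$$u_2=2g_0\int_0^\infty(1-e^{-2qd/R})\,J_2(q)\,J_0(qr/R)\,\frac{dq}{q^2}.\tag{32}$$

For $d=\infty$ this is a Weber-Schafheitlin integral [14]:

$$u_2=\tfrac23g_0\,{}_2F_1(\tfrac12,-\tfrac32;1;y)=\frac{g_0}{12}\,[3P_{-1/2}+4P_{1/2}+P_{3/2}](1-2y).\tag{33}$$

*Close gate.* Let $(\ln K)^c\le d\ll R$, with $c$ sufficiently large, and keep $g=\lambda d^2R$ fixed. Choose the frequency unit so that the external potential is $(1+4\lambda d)r^2/2$. This is always possible, since $\lambda d$ is the gate distance divided by $a_B^*$. Dropping the constant $2\lambda dR^2$, we find

$$u_1=2\lambda d\,(r^2-R^2)_+,\qquad u_2=\lambda(v*\rho_0-4\pi d\,\rho_0).$$

Because $\int v=4\pi d$,

$$u_2(x)=\frac\lambda2\int v(x')\,[\rho_0(x+x')+\rho_0(x-x')-2\rho_0(x)]\,d^2x' .\tag{34}$$

We have $v\le\min(1/r,\,2d^2/r^3)$, and the bracket is at most $CR\min(|x'|,R)$ in magnitude. Thus $|u_2|\le Cg\ln(R/d)$. Since $|\nabla\rho_0|\le R/\pi$, we may take $\theta=O(g/d)$. Finally, $\gamma=g/(\sqrt2\,d^2)$. The smallness hypotheses therefore hold.

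For $|x'|<R-r$ the bracket equals $-|x'|^2/\pi$. Inside the dot, therefore, $|u_2|\le Cg(1+|\ln(1-r/R)|)$. As $d/R\to0$, dominated convergence replaces $v$ in (34) by $2d^2/|x'|^3$. Locally uniformly in $y<1$,

$$u_2\longrightarrow-4\pi\lambda d^2(-\nabla^2)^{1/2}\rho_0=-4g\,{}_2F_1(\tfrac32,-\tfrac12;1;y)=-4gP_{1/2}(1-2y).\tag{35}$$

Every orbit with $|z|=R$ spends a fraction $O(\sqrt\tau)$ of its period within $\tau R$ of the edge. The logarithm is thus uniformly integrable, and the orbit averages converge uniformly.

### C. Shell structure

Label an orbit by $\ell=|L_z|/K$, which is uniformly distributed on $[0,1]$. Along it, $1-2y=\sqrt{1-\ell^2}\cos2t$ for a suitable time origin. The Legendre addition theorem [14] gives

$$\frac1{2\pi}\int_0^{2\pi}P_\alpha\big(\sqrt{1-\ell^2}\cos2t\big)\,dt=P_\alpha(0)P_\alpha(\ell).$$

Let $\kappa=\Gamma(1/4)^2/(4\sqrt\pi)=1.854075\ldots$. Then $P_{-1/2}(0)=2\kappa/\pi$, $P_{1/2}(0)=1/\kappa$ and $P_{3/2}(0)=-2\kappa/(3\pi)$. The shell dispersions are

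$$F_{\rm bare}(\ell)=g_0\Big[\frac{\kappa}{2\pi}P_{-1/2}(\ell)+\frac1{3\kappa}P_{1/2}(\ell)-\frac{\kappa}{18\pi}P_{3/2}(\ell)\Big],\qquad F_{\rm gate}(\ell)=-\frac{4g}{\kappa}P_{1/2}(\ell).\tag{36}$$

For finite $d/R$, the Bessel addition theorem gives $F$ by replacing $J_0(qr/R)$ in (32) with $J_0(\frac q2\sqrt{1+\ell})\,J_0(\frac q2\sqrt{1-\ell})$.

In (33) and (35), all Taylor coefficients beyond the linear one are positive. Both potentials are therefore strictly convex in $y$, and both dispersions decrease with $\ell$. Each shell fills from circular orbits to radial ones, and $W=F(0)-F(1)$:

$$W_{\rm bare}=\frac23\Big(\frac{14\kappa^2}{9\pi^2}+\frac1{2\kappa^2}-\frac{2\kappa}{3\pi}-\frac1{2\kappa}\Big)\lambda R^3=0.016086\,\lambda R^3,\tag{37}$$

$$W_{\rm gate}=4\Big(\frac1\kappa-\frac1{\kappa^2}\Big)\lambda d^2R=0.99381\,\lambda d^2R .\tag{38}$$

Substituting $R\simeq\sqrt2N^{1/4}$ gives (1). By Theorem 2, the exact shell gap closes linearly at

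$$\lambda_c=21.98\,N^{-3/4}\quad\text{(no gate)},\qquad\lambda_c=0.7115\,d^{-2}N^{-1/4}\quad\text{(close gate)}.\tag{39}$$

A slowly varying donor potential that meets the conditions of Sec. II.C adds its orbit average to $F$. Its odd part under $x\to-x$ drops out. For a rough bounded donor potential, Theorem 1 still applies to any surviving gap that satisfies (4).

### D. Capacitance and activation energy

Let $0<W<1$. By (30), a fraction $\phi$ of shell $K+1$ is filled at

$$\mu=K+1+F(1-\phi)+o(1),\qquad0<\phi<1 .\tag{40}$$

The slope of this limiting staircase gives the capacitance averaged over many Coulomb peaks. It corresponds to $C'_{dd}$ of Ref. [2]:

$$C'_{dd}=\frac{2K}{|F'(1-\phi)|}\,\frac{e^2}{\hbar\omega}.$$

For a close gate, $P'_{1/2}(1)=3/8$ and $P'_{1/2}(0)=\kappa/\pi$. In units of $e^2/\hbar\omega$, the capacitance goes from $4\kappa K/(3g)$ at the start of a shell to $\pi K/(2g)$ at its end. It then drops to zero over an interval of width $1-W$.

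At the center of that interval, (27) and (28) show that the least energy needed to change the charge tends to $(1-W)\hbar\omega/2$. This is the activation energy for sequential tunneling [1] between the ground states. In the valleys within a shell, the corresponding energy tends to zero.

## IV. CONCLUSIONS

The shell structure of a parabolic dot survives in the full Coulomb Hamiltonian at arbitrarily large $N$, provided the coupling is below the threshold (39). Mean-field shell gaps are exact addition energies to within the error (29). This error is small up to $\lambda\sim N^{-1/4}$, apart from logarithms, because the correlation energy cancels between neighboring electron numbers.

The capacitance anomaly and the rise in activation energy predicted in Ref. [2] follow in this regime with explicit values. Both disappear when the orbit average of the anharmonic potential varies by one level spacing across a shell.

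A close gate protects the shells. The local part of the screened interaction only changes the oscillator frequency, so the splitting begins at order $d^2$. This changes the critical coupling from $N^{-3/4}$ to $d^{-2}N^{-1/4}$.

For dots much larger than $a_B^*$, the existence of exact shell gaps remains open.

## REFERENCES

[1] C. W. J. Beenakker, Phys. Rev. B **44**, 1646 (1991).

[2] M. Stopa, Phys. Rev. B **54**, 13767 (1996); arXiv:cond-mat/9609015.

[3] S. Tarucha *et al.*, Phys. Rev. Lett. **77**, 3613 (1996).

[4] S. M. Reimann and M. Manninen, Rev. Mod. Phys. **74**, 1283 (2002).

[5] F. Pederiva, C. J. Umrigar and E. Lipparini, Phys. Rev. B **62**, 8120 (2000); M. Pedersen Lohne *et al.*, arXiv:1009.4833; F. Yuan *et al.*, arXiv:1707.00229.

[6] H. Heiselberg and B. Mottelson, Phys. Rev. Lett. **88**, 190401 (2002). For semiclassical shell theory, see M. Brack, arXiv:nucl-th/0506079.

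[7] E. H. Lieb, J. P. Solovej and J. Yngvason, Phys. Rev. B **51**, 10646 (1995).

[8] N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, Invent. Math. **225**, 885 (2021); G. Casadei and S. Lill, arXiv:2601.00750.

[9] M. B. Hastings, J. Math. Phys. **60**, 042201 (2019); W. De Roeck and M. Salmhofer, arXiv:1712.00977; T. Koma, arXiv:2005.04548.

[10] E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer, arXiv:2505.22340; M. R. Christiansen, C. Hainzl and P. T. Nam, arXiv:2405.01386.

[11] M. R. Christiansen, arXiv:2305.00834.

[12] F. Coester and H. Kümmel, Nucl. Phys. **17**, 477 (1960).

[13] A. Weinstein, Duke Math. J. **44**, 883 (1977); V. Guillemin, A. Uribe and Z. Wang, J. Funct. Anal. **263**, 1435 (2012).

[14] *NIST Digital Library of Mathematical Functions*, §§10.22(iv), 10.23(ii), 14.5(i), 14.18(ii) and 18.15(iv).
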